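\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ind}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title[Modified log-Sobolev inequalities]{Optimal constants and an exact criterion for modified log-Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthe and Strzelecki proved that the Lata{\l}a--Oleszkiewicz inequality with parameter $r\in(1,2)$ implies the modified log-Sobolev inequality with the same parameter, and asked whether the two are equivalent. We prove the implication with a constant of order $r'/\log r'$, where $r'=r/(r-1)$, and show that this order is optimal. The argument applies to Beckner-type inequalities with an arbitrary rate and includes the theorem of Bobkov and Ledoux as the case $r=1$. We then replace the hypothesis by a necessary and sufficient one: in any dimension, the modified log-Sobolev inequality amounts to the Poincar\'e inequality together with an $L^{r'}$-capacity estimate. Finally, we show that the two inequalities are not equivalent, even for smooth densities on the line, although they are equivalent for unimodal ones.
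\end{abstract}

\maketitle

\section{Introduction}

This article compares two families of functional inequalities which describe dimension-free concentration between the exponential and the Gaussian rates. Throughout, $\mu$ is a Borel probability measure on the Euclidean space $(\RR^d,|\cdot|)$, and test functions are smooth and belong to $L^2(\mu)$.

The two ends of the scale are the Poincar\'e and the logarithmic Sobolev inequalities,
\[
\Var_\mu(f)\le C_P\int|\nabla f|^2d\mu,\qquad \Ent_\mu(f^2)\le C_{LS}\int|\nabla f|^2d\mu ,
\]
where $\Ent_\mu(g)=\int g\log g\,d\mu-\int g\,d\mu\,\log\int g\,d\mu$. Here and below, symbols such as $C_P$ and $C_{LS}$ denote the best constants, which may be infinite. Bobkov and Ledoux \cite{BL} discovered that the Poincar\'e inequality already controls the entropy of positive functions with $\sqrt{C_P}\,|\nabla f|/f\le c<1$. This gave a functional proof of Talagrand's two-level concentration for the exponential measure \cite{Tal}.

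For $r\in[1,2]$ let $r'\in[2,\infty]$ be the dual exponent. The \emph{Lata{\l}a--Oleszkiewicz inequality} \cite{LO} with parameter $r$ is
\begin{equation}\label{eq:LO}
\int f^2d\mu-\Bigl(\int|f|^\theta d\mu\Bigr)^{2/\theta}\le C_{LO(r)}\,(2-\theta)^{2/r'}\int|\nabla f|^2d\mu,\qquad \theta\in[1,2).
\end{equation}
For $r\in(1,2]$, the \emph{modified log-Sobolev inequality} of Gentil, Guillin and Miclo \cite{GGM} with parameter $r$ requires that for all positive $f$,
\begin{equation}\label{eq:mLS}
\Ent_\mu(f^2)\le C_{mLS(r)}\int H_{r'}\Bigl(\frac{|\nabla f|}{f}\Bigr)f^2d\mu,\qquad H_{q}(t):=\max\{t^2,t^q\}.
\end{equation}
Both inequalities tensorize, and both hold for the probability measure $\mu_r$ on $\RR$ with density proportional to $e^{-|x|^r}$. The second one yields two-level concentration for product measures. The closest earlier result is the following.

\begin{theorem}[Barthe--Strzelecki {\cite[Theorem 2.1]{BS}}]\label{thm:BS}
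For $r\in(1,2)$, Inequality \eqref{eq:LO} implies Inequality \eqref{eq:mLS}, with a constant depending only on $r$ and $C_{LO(r)}$.
\end{theorem}

The proof in \cite{BS} passes through capacity estimates and $F$-Sobolev inequalities \cite{BCR,Wang} and through the inequality $I(\tau)$ of Barthe and Kolesnikov \cite{BK}. The dependence on $r$ is not specified, so the limit $r\to1$, which should be the Bobkov--Ledoux theorem, is out of reach. Earlier, Gozlan \cite{Goz} had derived from \eqref{eq:LO} a two-level concentration bound with constants depending on $d$. The later work \cite{APS} relates Beckner inequalities to a different modified log-Sobolev inequality, which in our setting is the usual one.

The converse implication was left as a question in \cite{BS}. Barthe and Roberto had proved it for regular potentials on the line, and had suggested that modified log-Sobolev inequalities should in general be equivalent to inequalities with the usual energy $\int|\nabla f|^2d\mu$ \cite[Remark 21]{BR08}. Even on the line, their criterion for \eqref{eq:mLS} is shown to be necessary only under an extra assumption on the density \cite[Theorem 10]{BR08}.

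\section{Main results and organization of the article}

We first give the optimal form of Theorem~\ref{thm:BS}. The letter $K$ stands for positive universal constants.

\begin{theorem}\label{thm:main}
Let $r\in(1,2]$, and let $\mu$ satisfy \eqref{eq:LO} with constant $C_{LO}$. Then for every positive $f$,
\begin{equation}\label{eq:main}
\Ent_\mu(f^2)\le 1500\,\frac{r'}{\log r'}\int H_{r'}\Bigl(\sqrt{C_{LO}}\,\frac{|\nabla f|}{f}\Bigr)f^2d\mu .
\end{equation}
Moreover, let $\alpha(r)$ be the smallest number such that, for all $d$ and all $\mu$,
\begin{equation}\label{eq:alpha}
C_{mLS(r)}\le\alpha(r)\max\bigl\{C_{LO(r)},\,C_{LO(r)}^{\,r'/2}\bigr\}.
\end{equation}
Then
\[
\frac1K\,\frac{r'}{\log r'}\le\alpha(r)\le1500\,\frac{r'}{\log r'} .
\]
The exponent $r'/2$ in \eqref{eq:alpha} cannot be lowered, whatever the prefactor.
\end{theorem}

\begin{remark}
The October 2019 version of \cite{BS} announces \eqref{eq:alpha} with the exponent $1/r$ and omits the computation. By the last assertion of Theorem~\ref{thm:main}, that exponent has to be replaced by $r'/2$. This does not affect Theorem~\ref{thm:BS} as stated above.
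\end{remark}

Inequality \eqref{eq:main} is a special case of a result on Beckner-type inequalities, in the sense of \cite{BCR,Wang}. Given any function $T\colon(0,1]\to(0,1]$, consider the inequality
\begin{equation}\label{eq:BT}
\int f^2d\mu-\Bigl(\int|f|^\theta d\mu\Bigr)^{2/\theta}\le C\,T(2-\theta)\int|\nabla f|^2d\mu,\qquad\theta\in[1,2),
\end{equation}
and define, with $\sup\emptyset=0$,
\[
G_T(y,L):=\sup_{1\le\sigma<L}\sigma\bigl(y^2T(1/\sigma)-1\bigr)_+,\qquad y\ge0,\ L\in\RR .
\]
This function is lower semicontinuous and vanishes for $y\le1$.

\begin{theorem}\label{thm:T}
Assume that $\mu$ satisfies \eqref{eq:BT}. Then for every $\delta\in(0,1)$ and every positive $f$ with $\int f^2d\mu=1$,
\[
\Ent_\mu(f^2)\le\frac{330}{\delta}\Var_\mu(f)+\frac8\delta\log\Bigl(\frac4\delta\Bigr)\int G_T\Bigl(\frac{\sqrt C\,|\nabla f|}{(1-\delta)f},\,\log f\Bigr)f^2d\mu .
\]
\end{theorem}

No regularity of $T$ is needed. For example, $T(x)=\log^{-2a}(e/x)$ with $a>0$ gives $G_T(y,L)\le y^2\exp(y^{1/a})$. Such energy functions are not covered by the tightening theorem of \cite{BK}, which assumes polynomial growth.

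The next corollary contains the Bobkov--Ledoux theorem in its full range, and a two-level concentration bound whose constants do not depend on $r$. We write $B_2$ and $B_{r,2}$ for the unit balls of the norms $|x|$ and $(\sum_{i=1}^n|x_i|^r)^{1/r}$ on $(\RR^d)^n$.

\begin{corollary}\label{cor:uniform}
\textup{(a)} If $C_P<\infty$, $c\in(0,1)$, and $f>0$ satisfies $\sqrt{C_P}\,|\nabla f|\le cf$, then $\Ent_\mu(f^2)\le\frac{330}{1-c}\Var_\mu(f)$.

\textup{(b)} Let $r\in(1,2)$, let $\mu$ satisfy \eqref{eq:LO} with constant $C_{LO}>0$, and set $\kappa=30\sqrt{C_{LO}}$. Then $\Ent_\mu(f^2)\le\int H_{r'}(\kappa|\nabla f|/f)f^2d\mu$ for all positive $f$. For all $n\ge1$, all $t>0$ and all Borel sets $A$ with $\mu^{\otimes n}(A)\ge1/2$,
\[
\mu^{\otimes n}\bigl(A+\kappa\sqrt t\,B_2+\kappa\,t^{1/r}B_{r,2}\bigr)\ge1-e^{-t/32}.
\]
\end{corollary}

Our second result replaces the hypothesis of Theorem~\ref{thm:BS} by one which is also necessary. It applies to a class of energy functions. Fix $2\le p\le q<\infty$ and $\Phi\colon[0,\infty)\to[0,\infty)$ such that
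\begin{equation}\label{eq:Phi}
\Phi(1)=1,\qquad\lambda^p\Phi(t)\le\Phi(\lambda t)\le\lambda^q\Phi(t)\quad\text{for all }\lambda\ge1,\ t\ge0 .
\end{equation}
Put $H_\Phi(t):=\max\{t^2,\Phi(t)\}$, which equals $t^2$ on $[0,1]$ and $\Phi(t)$ on $[1,\infty)$. Let $\kappa_\Phi$ be the infimum of all $\kappa>0$ such that for all positive $f$,
\begin{equation}\label{eq:kappa}
\Ent_\mu(f^2)\le\int H_\Phi\Bigl(\kappa\frac{|\nabla f|}{f}\Bigr)f^2d\mu .
\end{equation}
Call a smooth function $g\colon\RR^d\to[0,1]$ \emph{admissible} if $\mu(g=0)\ge1/2$. Set $\ell(a):=a\log(1+1/a)$ and $\ell(0):=0$. Let $\beta_\Phi$ be the infimum of all $b>0$ such that for all admissible $g$,
\begin{equation}\label{eq:cap}
\ell\bigl(\mu(g=1)\bigr)\le\int\Phi(b|\nabla g|)\,d\mu .
\end{equation}
When $\Phi(t)=t^q$ we write $\kappa_q$ and $\beta_q$. Then $\beta_q^q=\sup_A\ell(\mu(A))/\operatorname{Cap}_q(A)$, where $\operatorname{Cap}_q(A)$ is the infimum of $\int|\nabla g|^qd\mu$ over admissible $g$ equal to $1$ on $A$. Note that \eqref{eq:mLS} holds with a finite constant if and only if $\kappa_{r'}<\infty$.

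\begin{theorem}\label{thm:char}
For every probability measure $\mu$ on $\RR^d$ and every $\Phi$ satisfying \eqref{eq:Phi},
\[
\max\Bigl\{\sqrt{2C_P},\,\frac{2\beta_\Phi}{3q}\Bigr\}\le\kappa_\Phi\le80\max\Bigl\{\sqrt{C_P},\,\frac{\beta_\Phi}{p}\Bigr\}.
\]
In particular, \eqref{eq:mLS} holds if and only if $C_P$ and $\beta_{r'}$ are finite, and $\kappa_{r'}$ agrees with $\max\{\sqrt{C_P},\beta_{r'}/r'\}$ up to universal factors.
\end{theorem}

This condition is strictly weaker than \eqref{eq:LO}, so the question of \cite{BS} has a negative answer.

\begin{theorem}\label{thm:counter}
Let $\Phi$ satisfy \eqref{eq:Phi} and $\lim_{t\to\infty}\Phi(t)/t^2=\infty$. There is a probability measure on $\RR$, with a smooth, even and positive density, for which $\kappa_\Phi<\infty$ and which does not satisfy \eqref{eq:BT} for any $C<\infty$ and any $T$ with $\inf T=0$.

In particular, there is such a measure which satisfies \eqref{eq:mLS} for every $r\in(1,2)$ and satisfies \eqref{eq:LO} for no $r>1$.
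\end{theorem}

Section~\ref{sec:prelim} collects elementary inequalities and known criteria. Theorems~\ref{thm:main} and~\ref{thm:T} and Corollary~\ref{cor:uniform} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:char} in Section~\ref{sec:cap}. The last two sections concern the real line. In Section~\ref{sec:line} we remove the extra assumption from the Barthe--Roberto criterion. In Section~\ref{sec:vs} we prove Theorem~\ref{thm:counter}, and show that \eqref{eq:LO} and \eqref{eq:mLS} are equivalent for unimodal densities.

\section{Preliminaries: some elementary inequalities}\label{sec:prelim}

Nothing in this section is new. The first lemma is a version of \cite[Lemma 2.5]{BK}.

\begin{lemma}\label{lem:tight}
If $f>0$ and $\int f^2d\mu=1$, then
\[
\int_{\{f\ge2\}}f^2d\mu\le8\Var_\mu(f),\qquad
\Ent_\mu(f^2)\le18\Var_\mu(f)+\int_{\{f\ge2\}}f^2\log f^2\,d\mu .
\]
\end{lemma}

\begin{proof}
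We have $\int(f-1)^2d\mu=2(1-\int f\,d\mu)\le2\Var_\mu(f)$. The first bound follows because $f^2\le4(f-1)^2$ on $\{f\ge2\}$. For the second, write $\Ent_\mu(f^2)=\int(f^2\log f^2-f^2+1)\,d\mu$. On $\{f<2\}$ the integrand is at most $(f^2-1)^2\le9(f-1)^2$, and on $\{f\ge2\}$ it is at most $f^2\log f^2$.
\end{proof}

If $h$ vanishes outside a set of measure at most $a$, H\"older's inequality gives, for $\theta\in[1,2)$,
\begin{equation}\label{eq:holder}
\Bigl(\int|h|^\theta d\mu\Bigr)^{2/\theta}\le a^{2/\theta-1}\int h^2d\mu,\qquad\text{so}\quad\Var_\mu(h)\ge(1-a)\int h^2d\mu .
\end{equation}
Next, recall that $\int f^2w\,d\mu\le\Ent_\mu(f^2)+\int f^2d\mu\,\log\int e^wd\mu$ for bounded $w$. For $\mu(A)>0$, the choice $w=\log(1+1/\mu(A))\ind_A$ gives
\begin{equation}\label{eq:dual}
\log\Bigl(1+\frac1{\mu(A)}\Bigr)\int_Af^2d\mu\le\Ent_\mu(f^2)+\log2\int f^2d\mu .
\end{equation}
Testing \eqref{eq:mLS} and \eqref{eq:kappa} on $1+\varepsilon h$, with $h$ compactly supported and $\varepsilon\to0$, and then extending to general $h$ by cut-off, one gets
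\begin{equation}\label{eq:linear}
2C_P\le C_{mLS(r)},\qquad2C_P\le\kappa_\Phi^2 .
\end{equation}

\begin{lemma}\label{lem:interp}
The left-hand side of \eqref{eq:LO} is at most $\min\{\Var_\mu(f),(2-\theta)\Ent_\mu(f^2)\}$. Consequently $C_{LO(r)}\le C_P^{1-2/r'}C_{LS}^{2/r'}$.
\end{lemma}

\begin{proof}
The first bound follows from $\|f\|_\theta\ge|\int f\,d\mu|$. If $\int f^2d\mu=1$, Jensen's inequality for the measure $f^2d\mu$ gives $\int|f|^\theta d\mu\ge\exp(-(1-\theta/2)\Ent_\mu(f^2))$. Hence $\|f\|_\theta^2\ge1-(2-\theta)\Ent_\mu(f^2)$. The last claim follows by taking a weighted geometric mean of the two bounds.
\end{proof}

The function $\ell$ is increasing, concave, subadditive and bounded by $1$. We fix a smooth $\chi\colon\RR\to[0,1]$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$ and $|\chi'|\le2$.

When $d=1$, we denote by $m$ a median of $\mu$ and by $\rho$ the density of its absolutely continuous part. For $x\ne m$, $I_x$ is the open interval with endpoints $m$ and $x$. We put $\tau(x)=\mu([x,\infty))$ if $x>m$, and $\tau(x)=\mu((-\infty,x])$ if $x<m$. With the convention $0\cdot\infty=0$, the constants $C_P$, $C_{LS}$ and $C_{LO(r)}$, $r\in(1,2)$, agree up to universal factors with
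\begin{equation}\label{eq:hardy}
\sup_{x\ne m}\ \tau(x)\,\psi(\tau(x))\int_{I_x}\frac{dt}{\rho(t)},
\end{equation}
where $\psi(s)$ equals $1$, $\log(1/s)$ and $\log^{2/r'}(1+1/(2s))$ respectively. These are the criteria of Muckenhoupt \cite{Muc}, Bobkov--G\"otze \cite{BG} and Barthe--Roberto \cite{BR03}; see also \cite[Section 5]{BS}.

\section{Proof of the main theorem and its corollary}\label{sec:main}

As in \cite{BCR,Wang}, we apply \eqref{eq:BT} to functions with small support. Dyadic truncations would lose a constant factor inside $G_T$. We use instead a continuous family of wide windows in the variable $\log f$, in the spirit of the IMS localization formula of spectral theory \cite{CFKS}.

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Set $R=\log(4/\delta)>1$ and $W=8/\sqrt\delta$. Since $\pi^2<16$, there is a smooth function $\eta$, compactly supported in $(0,W)$, such that
\[
\int_\RR\eta^2=1,\qquad\int_\RR(\eta')^2\le\frac{16}{W^2}=\frac\delta4 .
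\]
Note that $\int(\eta+\eta')^2=1+\int(\eta')^2\le2$. Write
\[
u=\log f,\qquad y=\frac{\sqrt C\,|\nabla u|}{1-\delta},\qquad G=G_T(y,u).
\]

\emph{Step 1: a single window.} For $s\ge R$ let $h_s=f\,\eta(u-s)$, so that
\[
\nabla h_s=f\,(\eta+\eta')(u-s)\,\nabla u .
\]
Both $h_s$ and $\nabla h_s$ vanish outside $\{u>s\}$, which has measure at most $e^{-2s}$ by Markov's inequality. Take $\sigma=s/R\ge1$ and $\theta=2-1/\sigma$. Then $2/\theta-1\ge1/(2\sigma)$, so \eqref{eq:holder} gives $\|h_s\|_\theta^2\le e^{-R}\|h_s\|_2^2=\frac\delta4\|h_s\|_2^2$. Thus \eqref{eq:BT} yields
\[
\Bigl(1-\frac\delta4\Bigr)\int f^2\eta^2(u-s)\,d\mu\le(1-\delta)^2\int f^2\,y^2T(1/\sigma)\,(\eta+\eta')^2(u-s)\,d\mu .
\]
On $\{u>s\}$ we have $1\le\sigma<u$, hence $y^2T(1/\sigma)\le1+G/\sigma=1+RG/s$. Therefore
\begin{equation}\label{eq:window}
\Bigl(1-\frac\delta4\Bigr)\int f^2\eta^2(u-s)\,d\mu\le\int f^2\Bigl(1-\delta+\frac{RG}{s}\Bigr)(\eta+\eta')^2(u-s)\,d\mu .
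\end{equation}

\emph{Step 2: averaging over the windows.} Fix $N>0$ and let $w(s)=\min\{(s-R)_+,N\}$. Multiply \eqref{eq:window} by $w(s)$, integrate over $s\ge R$, and use $w(s)\le s$. With the convolutions $P=w*\eta^2$ and $Q=w*(\eta+\eta')^2$, we obtain
\begin{equation}\label{eq:PQ}
\Bigl(1-\frac\delta4\Bigr)\int f^2P(u)\,d\mu\le(1-\delta)\int f^2Q(u)\,d\mu+2R\int f^2G\,d\mu .
\end{equation}
The function $w$ is nondecreasing, $1$-Lipschitz and zero on $(-\infty,R]$, and $\eta$ is supported in $(0,W)$. Since $(\eta+\eta')^2=\eta^2+(\eta^2)'+(\eta')^2$, it follows that
\[
Q=P+w'*\eta^2+w*(\eta')^2\le P+\ind_{(R,\infty)}+\frac\delta4w,\qquad P\ge w-W\ind_{(R,\infty)} .
\]
As $\delta W\le8$, we get
\[
\Bigl(1-\frac\delta4\Bigr)P-(1-\delta)Q\ge\frac{3\delta}4P-\ind_{(R,\infty)}-\frac\delta4w\ge\frac\delta2w-9\cdot\ind_{(R,\infty)} .
\]
The functions $P$ and $Q$ are bounded, so we may rearrange \eqref{eq:PQ}. Observe that $\{u>R\}\subset\{f\ge2\}$. Using Lemma~\ref{lem:tight} and letting $N\to\infty$, we find
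\[
\int f^2(u-R)_+\,d\mu\le\frac{144}\delta\Var_\mu(f)+\frac{4R}\delta\int f^2G\,d\mu .
\]

\emph{Step 3: conclusion.} Since $\log f^2\le2R+2(u-R)_+$, Lemma~\ref{lem:tight} gives
\[
\Ent_\mu(f^2)\le\Bigl(18+16R+\frac{288}\delta\Bigr)\Var_\mu(f)+\frac{8R}\delta\int f^2G\,d\mu .
\]
Finally $\delta R\le\log4$, so the first coefficient is at most $330/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $q=r'$.

\emph{The upper bound.} Inequality \eqref{eq:LO} is \eqref{eq:BT} with $T(x)=x^{2/q}$. Young's inequality $\sigma^{1-2/q}y^2\le\sigma+\frac2qy^q$ shows that $G_T(y,L)\le\frac2qy^q$. The case $\theta=1$ of \eqref{eq:LO} gives $\Var_\mu(f)\le C_{LO}\int|\nabla f|^2d\mu$ for positive $f$. Put $z=\sqrt{C_{LO}}\,|\nabla f|/f$. By Theorem~\ref{thm:T} and homogeneity, for all $\delta\in(0,1)$,
\begin{equation}\label{eq:twoterm}
\Ent_\mu(f^2)\le\frac{330}\delta\int z^2f^2d\mu+\frac{16\log(4/\delta)}{q\,\delta\,(1-\delta)^q}\int z^qf^2d\mu .
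\end{equation}
Choose $\delta=(\log q)/(4q)\le1/2$. Then $(1-\delta)^{-q}\le e^{2\delta q}=\sqrt q$ and $4/\delta\le24q$. The second coefficient in \eqref{eq:twoterm} is thus at most $16\log(24q)/(\delta\sqrt q)\le44/\delta$. As $374/\delta\le1500\,q/\log q$, this proves \eqref{eq:main}. The upper bound on $\alpha(r)$ follows from $H_q(\lambda t)\le\max\{\lambda^2,\lambda^q\}H_q(t)$.

\emph{The lower bound on $\alpha(r)$.} The Gaussian measure of variance $1/2$ has $C_P=1/2$ and $C_{LS}=1$. Hence $\alpha(r)\ge1$, by Lemma~\ref{lem:interp} and \eqref{eq:linear}.

For large $q$, let $\mu$ have density $\rho(x)=2e^{-2x}/(1-e^{-2q})$ on $[0,q]$. If $h(0)=0$, integration by parts gives $\int h^2d\mu\le\int hh'\,d\mu$, so $C_P\le1$. For $x\in[0,q]$ we have $\mu([x,\infty))\le e^{-2x}$ and $\int_0^x1/\rho\le e^{2x}/4$; in particular $e^{2m}\le2$. Therefore \eqref{eq:hardy} gives $C_{LS}\le K_0q$ for a universal $K_0\ge2$. By Lemma~\ref{lem:interp}, $s^2C_{LO(r)}\le1$, where $s=(K_0q)^{-1/q}$.

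The image of $\mu$ under $x\mapsto sx$ thus satisfies \eqref{eq:LO} with constant $1$, hence \eqref{eq:mLS} with constant $\alpha(r)$. Testing the latter on $e^x$ gives
\[
\alpha(r)\ge\frac{\Ent_\mu(f^2)}{\int f^2d\mu}\qquad\text{for }f(x)=e^{sx}.
\]
The probability measure $\nu$ proportional to $f^2d\mu$ has density proportional to $e^{-2(1-s)x}$ on $[0,q]$, and $1-s\le\log(K_0q)/q$. Let $x_0=q/(4\log(K_0q))\le q/2$ and $A=[x_0,q]$. Then $\nu([x_0,2x_0])\ge e^{-1/2}\nu([0,x_0])$, so $\nu(A)\ge1/3$, whereas $\mu(A)\le e^{-2x_0}$. By \eqref{eq:dual},
\[
\alpha(r)\ge\frac{2x_0}3-\log2=\frac q{6\log(K_0q)}-\log2 .
\]
Together with $\alpha(r)\ge1$, this gives $\alpha(r)\ge q/(K\log q)$.

\emph{The exponent.} Let $\mu$ be the image of $\mu_r$ under $x\mapsto\lambda x$. Its constant in \eqref{eq:LO} is $\lambda^2$ times that of $\mu_r$, which is finite \cite{LO}. Put $\Lambda(s)=\log\int e^{sx}d\mu_r(x)$. Testing \eqref{eq:mLS} on $e^{x/2}$ and using the convexity of $\Lambda$, we get
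\[
C_{mLS(r)}\ge\lambda\Lambda'(\lambda)-\Lambda(\lambda)\ge\Lambda(\lambda)-2\Lambda(\lambda/2).
\]
By Laplace's method $\Lambda(\lambda)\sim(r-1)(\lambda/r)^q$ as $\lambda\to\infty$. So the right-hand side is of order $\lambda^q=(\lambda^2)^{q/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
(a) By Lemma~\ref{lem:interp}, \eqref{eq:BT} holds with $T\equiv1$ and $C=C_P$. Apply Theorem~\ref{thm:T} with $\delta=1-c$; the term involving $G_T$ vanishes.

(b) With $\delta=1/2$ and $q=r'$, the right-hand side of \eqref{eq:twoterm} is at most $\int(660z^2+34(2z)^q)f^2d\mu$. Moreover
\[
660z^2+34(2z)^q\le\Bigl(\frac{660}{900}+\frac{34}{225}\Bigr)H_q(30z)\le H_q(30z).
\]
This proves the first claim, which says that the image of $\mu$ under $x\mapsto x/\kappa$ satisfies \eqref{eq:mLS} with constant $1$. The proof of \cite[Corollary 2.4]{BS} shows that any measure with this property satisfies the stated concentration bound with $\kappa=1$. Rescaling completes the proof.
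\end{proof}

\section{A capacity criterion}\label{sec:cap}

The truncation method in this section goes back to Maz'ya \cite{Maz}. It was applied to modified log-Sobolev inequalities on the line in \cite{BR08}, and to $L^q$ Orlicz--Sobolev inequalities in \cite{Mil}. The substitution $f^2=g^q$ is used in \cite{BK}. Two further points are needed here. For necessity, the quadratic part of the energy is absorbed by means of the Poincar\'e inequality. For constants independent of $p$, the levels $f<2^p$ are treated without capacities.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{The lower bound.} Assume that \eqref{eq:kappa} holds with constant $\kappa$. By \eqref{eq:linear}, $2C_P\le\kappa^2$. Let $g$ be admissible with $a=\mu(g=1)>0$. For $\varepsilon\in(0,1)$ set
\[
g_\varepsilon=\varepsilon+(1-\varepsilon)g,\qquad f=g_\varepsilon^{q/2},\qquad y=\kappa\frac{|\nabla f|}f,\qquad J=\int\Phi(2y)f^2d\mu .
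\]
The function $h=f-\varepsilon^{q/2}$ vanishes on a set of measure at least $1/2$. By \eqref{eq:holder} and the bound $4y^2\le1+\Phi(2y)$,
\[
\int h^2d\mu\le2\Var_\mu(h)\le\int y^2f^2d\mu\le\frac14\int f^2d\mu+\frac J4 .
\]
Since $f^2\le2h^2+2\varepsilon^q$ and $f$ is bounded, it follows that $\int f^2d\mu\le J+4\varepsilon^q$. Now apply \eqref{eq:dual} with $A=\{g=1\}$, then \eqref{eq:kappa}, and use $H_\Phi(y)\le1+\Phi(y)\le1+\Phi(2y)/4$. This gives
\[
\ell(a)\le(1+\log2)\int f^2d\mu+\frac J4\le2J+7\varepsilon^q\le\int\Phi(3y)f^2d\mu+7\varepsilon^q .
\]
As $g_\varepsilon\le1$, the upper bound in \eqref{eq:Phi} yields
\[
\Phi(3y)f^2=\Phi\Bigl(\frac{3q\kappa}2\frac{|\nabla g_\varepsilon|}{g_\varepsilon}\Bigr)g_\varepsilon^q\le\Phi\Bigl(\frac{3q\kappa}2|\nabla g|\Bigr).
\]
Letting $\varepsilon\to0$, we conclude that $\beta_\Phi\le3q\kappa/2$.

\emph{The upper bound.} Let $\kappa>40\max\{\sqrt{C_P},\beta_\Phi/p\}$, so that \eqref{eq:cap} holds with $b=p\kappa/40$. Take $f>0$ with $\int f^2d\mu=1$, and put
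\[
y=\kappa\frac{|\nabla f|}f,\qquad E=\int H_\Phi(y)f^2d\mu .
\]

We first treat the range $2\le f<2^p$. For integers $k\ge1$ let
\[
e_k=k4^k\mu(f\ge2^k),\qquad S_k=\{2^k<f<2^{k+1}\}.
\]
The function $\chi(2^{-k}f)$ vanishes outside a set of measure at most $1/4$. By \eqref{eq:holder} and the Poincar\'e inequality,
\[
4^k\mu(f\ge2^{k+1})\le\frac{16}3C_P\int_{S_k}|\nabla f|^2d\mu,\qquad\text{hence}\quad e_{k+1}\le\frac k{32}\int_{S_k}y^2f^2d\mu .
\]
Where $y\ge2$ we have $H_\Phi(y)\ge2^{p-2}y^2\ge py^2/2$. So for $k\le p$ we have $ky^2\le4k+2H_\Phi(y)$ everywhere. Since $k\int_{S_k}f^2d\mu\le4e_k$, we obtain
\[
e_{k+1}\le\frac{e_k}2+\frac1{16}\int_{S_k}H_\Phi(y)f^2d\mu,\qquad1\le k\le p .
\]
Summing gives $\sum_{1\le k<p}e_k\le2e_1+E/8$, and $e_1\le8\Var_\mu(f)$ by Lemma~\ref{lem:tight}. Consequently
\begin{equation}\label{eq:low}
\int_{\{2\le f<2^p\}}f^2\log f^2\,d\mu\le16\log2\sum_{1\le k<p}e_k\le192\Var_\mu(f)+\frac32E .
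\end{equation}

For the range $f\ge2^p$, set $g=f^{2/p}$. For integers $j\ge1$ let
\[
a_j=\mu(g\ge2^j)\le2^{-jp},\qquad S_j'=\{2^j<g<2^{j+1}\}.
\]
The function $\chi(2^{-j}g)$ is admissible. Its gradient vanishes outside $S_j'$, and on $S_j'$ its norm is at most $4|\nabla g|/g=8|\nabla f|/(pf)$. Thus \eqref{eq:cap} gives
\[
(j+1)p\log2\cdot a_{j+1}\le\ell(a_{j+1})\le\int_{S_j'}\Phi(y/5)\,d\mu .
\]
Using $4^p\Phi(y/5)\le\Phi(y)$, and $2^{jp}\le f^2$ on $S_j'$, we deduce that
\[
\int_{\{2^{j+1}\le g<2^{j+2}\}}f^2\log f^2\,d\mu\le2^{(j+2)p}(j+2)p\log2\cdot a_{j+1}\le\frac32\int_{S_j'}\Phi(y)f^2d\mu .
\]
Since $\{g\ge4\}=\{f\ge2^p\}$, summation over $j\ge1$ yields $\int_{\{f\ge2^p\}}f^2\log f^2\,d\mu\le\frac32E$.

Combine this with \eqref{eq:low}, Lemma~\ref{lem:tight} and $\Var_\mu(f)\le E/1600$. We get
\[
\Ent_\mu(f^2)\le210\Var_\mu(f)+3E\le4E\le\int H_\Phi(2y)f^2d\mu .
\]
Hence $\kappa_\Phi\le2\kappa$.
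\end{proof}

\section{An exact criterion on the real line}\label{sec:line}

From now on $d=1$, and we use the notation $m$, $\rho$, $I_x$, $\tau$ of Section~\ref{sec:prelim}. As usual on the line, it is enough to test \eqref{eq:cap} on half-lines.

\begin{lemma}\label{lem:half}
Let $b>0$. Suppose that for every $x\ne m$ and every smooth $g\colon\RR\to\RR$ with $\int_{I_x}|g'(t)|\,dt\ge1$,
\[
\ell(\tau(x))\le\int_{I_x}\Phi(b|g'|)\,d\mu .
\]
Then $\beta_\Phi\le2b$.
\end{lemma}

\begin{proof}
Let $g$ be admissible. The closed set $F=\{|g-g(m)|\ge1/2\}$ contains $\{g=1\}$ or $\{g=0\}$. In both cases $\mu(F)\ge\mu(g=1)$. Let $x_-<m<x_+$ be the points of $F$ nearest to $m$ on each side; a side which does not meet $F$ is omitted. Since $\ell$ is increasing and subadditive,
\[
\ell(\mu(g=1))\le\ell(\tau(x_-))+\ell(\tau(x_+)).
\]
Now apply the hypothesis to $2g$ on the disjoint intervals $I_{x_-}$ and $I_{x_+}$.
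\end{proof}

\begin{proposition}\label{prop:line}
Let $\mu$ be any probability measure on $\RR$, let $r\in(1,2]$ and $q=r'$, and set
\[
B=\sup_{x\ne m}\ \ell(\tau(x))\Bigl(\int_{I_x}\rho(t)^{1-r}dt\Bigr)^{q-1}.
\]
Then $B^{1/q}\le\beta_q\le2B^{1/q}$. Consequently, $\mu$ satisfies \eqref{eq:mLS} if and only if $C_P$ and $B$ are finite, and $\kappa_q$ agrees with $\max\{\sqrt{C_P},B^{1/q}/q\}$ up to universal factors.
\end{proposition}

Up to a factor $2$, $B$ is the quantity introduced by Barthe and Roberto. Their Theorem~10 in \cite{BR08} gives sufficiency. It gives necessity under the assumption that $\rho(x)^{1-r}\ge\varepsilon\int_{I_x}\rho^{1-r}$ for some $\varepsilon>0$ and all $x\ne m$. The proposition shows that this assumption can be dropped.

\begin{proof}
Assume $B<\infty$ and $\tau(x)>0$. If $\int_{I_x}|g'|\ge1$, H\"older's inequality gives
\[
1\le\int_{I_x}|g'|^qd\mu\ \Bigl(\int_{I_x}\rho^{1-r}\Bigr)^{q-1}.
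\]
So $\beta_q\le2B^{1/q}$ by Lemma~\ref{lem:half}.

Conversely, let $b>\beta_q$ and, say, $x>m$. Let $N$ be a Lebesgue null set carrying the singular part of $\mu$. For $\varepsilon>0$ put $\varphi=(\rho+\varepsilon)^{1-r}\ind_{I_x\setminus N}$. This function is bounded, and $\int\varphi^qd\mu\le\int\varphi\,dt$ because $(r-1)q=r$. Choose smooth $\varphi_k\ge0$, compactly supported in $I_x$, which converge to $\varphi$ in $L^q(I_x,\mu+dt)$. The functions $t\mapsto\int_{-\infty}^t\varphi_k\big/\int_\RR\varphi_k$ are admissible and equal to $1$ on $[x,\infty)$. Applying \eqref{eq:cap} and letting $k\to\infty$, we get
\[
\ell(\tau(x))\le b^q\Bigl(\int\varphi\,dt\Bigr)^{1-q}.
\]
Letting $\varepsilon\to0$ gives $B\le b^q$. The remaining claims follow from Theorem~\ref{thm:char}.
\end{proof}

\section{Modified log-Sobolev vs.\ Lata{\l}a--Oleszkiewicz inequality}\label{sec:vs}

\subsection{A counterexample}

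Inequality \eqref{eq:LO} is governed by integrals of $1/\rho$, and \eqref{eq:mLS} by integrals of the smaller power $(1/\rho)^{r-1}$. A deep and narrow well in the density can affect the former much more than the latter. We dig a sequence of such wells in the Gaussian density.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $H=H_\Phi$ and $\gamma(x)=e^{-x^2/2}$. The function $H$ itself satisfies \eqref{eq:Phi} with $p=2$, and $\kappa_H=\kappa_\Phi$. Since $H(t)/t^2\to\infty$, for each integer $j\ge2$ we can choose $w_j\in(0,\frac1{6j}]$ so small that
\begin{equation}\label{eq:wj}
\frac{H(M_j)}{M_j^2}\ge\frac{100\,j\,4^j}{\gamma(j)},\qquad\text{where }M_j=\frac{2^{-j}}{6w_j}.
\end{equation}
Let $U_j=[j,j+3w_j]$, and note that $\gamma\ge\gamma(j)/e$ on $U_j$. Take a smooth even function $\omega$ such that
\begin{itemize}
\item $\omega=1$ on $[0,\infty)\setminus\bigcup_jU_j$,
\item $w_j/j\le\omega\le1$ on $U_j$,
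\item $\omega=w_j/j$ on the middle third of $U_j$.
\end{itemize}
Let $\mu$ have density $\rho=\omega\gamma/Z$, where $Z\in[1,3]$ is the normalizing constant. The median is $0$, and by symmetry we only consider $x>0$. Standard Gaussian estimates give
\begin{equation}\label{eq:gauss}
\tau(x)\le K\frac{\gamma(x)}{1+x},\qquad\ell(\tau(x))\le K(1+x)\gamma(x),\qquad\int_0^x\frac1\gamma\le\frac K{(1+x)\gamma(x)} .
\end{equation}

\emph{The Poincar\'e inequality holds.} The interval $U_j$ contributes at most $9ej/\gamma(j)$ to the integral of $1/\rho$, and this bound at least doubles from $j$ to $j+1$. Hence
\[
\int_0^x\frac1\rho\le3\int_0^x\frac1\gamma+9e\sum_{2\le j\le x}\frac j{\gamma(j)}\le K\frac{1+x}{\gamma(x)} .
\]
By \eqref{eq:gauss} and \eqref{eq:hardy}, $C_P<\infty$.

\emph{The capacity condition holds.} Let $g$ be smooth with $\int_0^x|g'|\ge1$. Suppose first that the integral of $|g'|$ over $(0,x)\setminus\bigcup_jU_j$ is at least $1/2$. Then the Cauchy--Schwarz inequality and \eqref{eq:gauss} give
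\[
\int_0^xH(|g'|)\,d\mu\ge\int_0^x(g')^2d\mu\ge\Bigl(4Z\int_0^x\frac1\gamma\Bigr)^{-1}\ge\frac{\ell(\tau(x))}K .
\]
Otherwise, since $\sum_{j\ge2}2^{-j}=1/2$, there is a $j$ with $\int_{U_j\cap(0,x)}|g'|\ge2^{-j}$. The points where $|g'|<M_j$ contribute at most $3w_jM_j=2^{-j-1}$ to this integral. At the other points $H(|g'|)\ge|g'|H(M_j)/M_j$. As $\rho\ge w_j\gamma(j)/(3ej)$ on $U_j$, \eqref{eq:wj} yields
\[
\int_0^xH(|g'|)\,d\mu\ge\frac{w_j\gamma(j)}{3ej}\cdot\frac{H(M_j)}{2^{j+1}M_j}=\frac{\gamma(j)}{36e\,j\,4^j}\cdot\frac{H(M_j)}{M_j^2}\ge1\ge\ell(\tau(x)).
\]
Since $H(bt)\ge b^2H(t)$ for $b\ge1$, Lemma~\ref{lem:half} gives $\beta_H<\infty$. By Theorem~\ref{thm:char}, $\kappa_\Phi<\infty$.

\emph{The Beckner-type inequalities fail.} Let $g_j(t)=\chi((t-j)/w_j)$. Its derivative is bounded by $2/w_j$ and vanishes outside the middle third of $U_j$. Therefore
\[
\int(g_j')^2d\mu\le\frac{4\gamma(j)}{jZ},\qquad\int g_j^2\,d\mu\ge\mu\Bigl(\Bigl[j+\frac1{2j},\,j+\frac1j\Bigr]\Bigr)\ge\frac{\gamma(j)}{2e^2jZ}.
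\]
So $\int(g_j')^2d\mu\le60\int g_j^2\,d\mu$, while $\mu(g_j\ne0)\to0$. If \eqref{eq:BT} holds, then by \eqref{eq:holder},
\[
1-\mu(g_j\ne0)^{2/\theta-1}\le60\,C\,T(2-\theta).
\]
Letting $j\to\infty$ gives $60\,C\,T(2-\theta)\ge1$ for every $\theta\in[1,2)$. Thus $\inf T>0$.

For the last assertion take $\Phi(t)=t^2(1+\log_+t)$. It satisfies \eqref{eq:Phi} with $p=2$ and $q=3$, and for each $r\in(1,2)$ it is bounded by a multiple of $H_{r'}$.
\end{proof}

\subsection{Unimodal densities}

A unimodal density has no wells, and in this case the converse of Theorem~\ref{thm:BS} is true. In \cite[Section 7]{BS} the equivalence is proved for the potentials $|x+\sin x|^\alpha$, and discussed informally for other essentially increasing potentials. The next statement covers all unimodal densities, without any regularity.

\begin{proposition}\label{prop:unimodal}
Let $r\in(1,2)$. Let $\mu$ have a density $\rho$ which is nondecreasing on $(-\infty,x_0)$ and nonincreasing on $(x_0,\infty)$. The following are equivalent:
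\begin{enumerate}
\item[(i)] $\mu$ satisfies \eqref{eq:LO};
\item[(ii)] $\mu$ satisfies \eqref{eq:mLS};
\item[(iii)] there is $\varepsilon>0$ such that $\rho\ge\varepsilon\,\tau\log^{1/r'}(1+1/\tau)$ almost everywhere on $\{\tau>0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $q=r'$ and set $\tau(m)=1/2$. Theorem~\ref{thm:main} shows that (i) implies (ii).

Assume (ii). By Theorem~\ref{thm:char} we may fix a finite $b>\beta_q$. Let $x>x_0$ with $x\ge m$ and $a:=\tau(x)>0$. Choose $y>x$ with $\tau(y)=a/2$. The function $t\mapsto\chi(1+\frac{t-x}{y-x})$ is admissible, so
\[
\ell(a/2)\le\Bigl(\frac{2b}{y-x}\Bigr)^q\frac a2,\qquad\text{that is,}\quad y-x\le2b\log^{-1/q}(1+2/a).
\]
By monotonicity $a/2=\mu([x,y])\le\rho(x)(y-x)$. This gives the inequality in (iii) at $x$, with $\varepsilon=1/(4b)$. The points $x<x_0$ with $x\le m$ are treated symmetrically. If $x$ lies strictly between $m$ and $x_0$, then $\rho(x)\ge\rho(m)$ and the inequality at $m$ has just been proved. It passes to $x$ because $a\log^{1/q}(1+1/a)=a^{1/r}\ell(a)^{1/q}$ is increasing in $a$.

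Assume (iii), and let $x\ne m$ with $a=\tau(x)>0$. For $a\le s\le1/2$,
\[
\log(1+1/a)\le\log(s/a)+\log(1+1/s)\le\bigl(1+\log(s/a)\bigr)\log(1+1/s).
\]
Write $1/\rho=\rho/\rho^2$ and substitute $s=\tau(t)$. Since $2/q\le1$, we obtain
\[
a\log^{2/q}\Bigl(1+\frac1a\Bigr)\int_{I_x}\frac1\rho\le\frac a{\varepsilon^2}\int_a^{1/2}\frac{1+\log(s/a)}{s^2}\,ds\le\frac2{\varepsilon^2}.
\]
By \eqref{eq:hardy}, (i) holds.
\end{proof}

\end{document}
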